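\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bstar}{\overset{\leftarrow}{\star}}
\newcommand{\bast}{\overset{\leftarrow}{\ast}}

\title{Variation of constants for forward and backward\\stochastic Volterra integral equations via step responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hamaguchi's variation of constants formulae for linear stochastic Volterra integral equations (SVIEs) and linear Type-II backward stochastic Volterra integral equations (BSVIEs). Singular kernels and infinitely many iterated It\^o integrals are allowed. The operators in the forward formula are determined by their values on deterministic step functions, and on these functions the formula reduces to the resolvent equations. The backward formula follows by taking adjoints. No algebra of kernels is needed. We also show that the original statements require an extra condition when the $\star$-kernel has nonzero mean. We identify this condition exactly and give corrected resolvent equations which apply to all kernels.
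\end{abstract}

\noindent\textbf{Keywords:} Stochastic Volterra integral equations; resolvents; causal operators; duality.

\tableofcontents

\section{Introduction}

The subject of this paper is the linear SVIE
\begin{equation}\label{eq_SVIE0}
X(t)=\varphi(t)+\int_S^tj(t,s)X(s)\rd s+\int_S^tk(t,s)X(s)\rd W(s),\quad t\in(S,T),
\end{equation}
together with the linear Type-II BSVIE
\begin{equation}\label{eq_BSVIE0}
Y(t)=\tilde\psi(t)+\int_t^T\{j(s,t)^\top Y(s)+k(s,t)^\top Z(s,t)\}\rd s-\int_t^TZ(t,s)\rd W(s),\quad t\in(S,T).
\end{equation}
The kernels may be unbounded. For instance, multiples of $(t-s)^{\alpha-1}$ with $\alpha\in(\frac12,1)$ arise from fractional stochastic differential equations.

For $k=0$, equation \eqref{eq_SVIE0} is solved by the classical resolvent of $j$ (see \cite{GLS}). For regular $k$, Berger and Mizel~\cite{BM} and {\O}ksendal and Zhang~\cite{OZ} obtained solution formulae through anticipating calculus. Type-II BSVIEs, their adapted M-solutions and their duality with SVIEs are due to Yong~\cite{Yong}. Explicit solutions of Type-I BSVIEs, where $Z(t,s)$ replaces $Z(s,t)$ in the driver, were found in \cite{HO,WYZ}. For recent expansions of solutions of forward equations in Volterra signatures, see \cite{HHPT,CHPP}.

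Hamaguchi~\cite{Ham} embedded \eqref{eq_SVIE0} and \eqref{eq_BSVIE0} in the generalized equations
\[
X=\varphi+J\ast X+K\star X,\qquad Y=\psi+J^\top\bast Y+K^\top\bstar Y,
\]
where $J\ast X$ is a Lebesgue integral with a random kernel and $K\star X$ is a series of iterated It\^o integrals. His main results \cite[Theorems 3.22 and 4.12]{Ham} state that, if $(J,K)$ has a $(\ast,\star)$-resolvent $(Q,R)$, then the unique solutions are
\[
X=\varphi+Q\ast\varphi+R\star\varphi,\qquad Y=\psi+Q^\top\bast\psi+R^\top\bstar\psi.
\]
His proof is the only one we know in this generality. It builds two Banach algebras of kernels, each a module over the other, and computes the Wiener--It\^o chaos expansions of the products. It then establishes four composition laws for the forward products and four more for the backward ones.

We avoid multiplying kernels altogether. Write $A\xi=J\ast\xi+K\star\xi$ and $B\xi=Q\ast\xi+R\star\xi$. The forward formula says that $AB=B-A=BA$. A factor known at time $u$ can be taken out of any integral over later times, so it is enough to test these identities on the deterministic steps $e_u=\ind_{(u,T)}I_d$. We have
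\[
Be_u=\int_u^TQ(\cdot,s)\rd s+P_uR,
\]
where $P_u$ conditions on the Brownian increments after time $u$. The resolvent equations give the values of $A$ on $Q(\cdot,s)$ and on $R$. Thus all that remains is to move $A$ past $P_u$, which is an elementary calculation with conditional expectations.

The framework and the formulae belong to \cite{Ham}. Recovering a linear system from its step responses is Duhamel's classical principle, and the conditioning rule \eqref{eq_cond} below is familiar from filtering theory. Solving a backward equation by transposing a forward one is in the spirit of Yong's duality and of the transposition method of L\"u and Zhang~\cite{LZ}. The adjoint relations which we need are also in \cite[Propositions 4.7 and 4.11]{Ham}, where they are applied only after both formulae have been proved. We reprove them, and we use no result of \cite{Ham}.

One point about the statement needs care. The integral equations considered in \cite{Ham} all have $\bE[K]=0$, and in this case we prove the two theorems as stated. Their wording also admits $\bE[K]\neq0$, and then they can fail (see Example~\ref{exam_counter}). In summary:
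\begin{itemize}
\item We prove both formulae and the duality principle under condition \eqref{eq_C}, which is automatic when $\bE[K]=0$. The summability of the chaos norms of $J$ and $Q$, assumed in \cite{Ham}, is not required.
\item We show that \eqref{eq_C} is necessary. Hence our proof covers every case in which the original statements are true.
\item For arbitrary $K$, we give corrected resolvent equations which are equivalent to the formulae.
\end{itemize}
As in the two theorems of \cite{Ham}, the existence of the resolvent is a hypothesis.

Section~\ref{sec_pre} contains the definitions. The forward formula is proved in Section~\ref{sec_SVIE} and the backward formula in Section~\ref{sec_BSVIE}. Section~\ref{sec_mean}, which is not needed for these proofs, discusses kernels with nonzero mean.

\subsection*{Notations}

Fix $0\leq S<T<\infty$, a dimension $d$, and a real Brownian motion $W$ on a complete probability space. Let $\cF^s_t$ be the $\sigma$-field generated by the null sets and the increments of $W$ on $[s,t]$. We put $\bE_t:=\bE[\,\cdot\,|\cF^S_t]$. On $\cF^S_T$-measurable variables this agrees with conditioning on $\cF^0_t$. We write
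\[
\Delta_n(a,T):=\{(t_1,\dots,t_n)\,|\,T>t_1>\dots>t_n>a\},\qquad\Delta_n:=\Delta_n(S,T).
\]
An integral over $\Delta_0(a,T)$ means its integrand.

For $n\geq0$, let $\cH_n$ be the Hilbert space of those $g\in L^2(\Omega\times\Delta_{n+1};\bR^d)$ for which $g(t_0,\dots,t_n)$ is $\cF^S_{t_n}$-measurable. Thus $\cH:=\cH_0$ is the space of square-integrable adapted processes, denoted by $L^2_{\mathbb F}(S,T;\bR^d)$ in \cite{Ham}. All $L^2$-norms and inner products are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The identity matrix is $I_d$ and the identity operator is $I$. Operators act on matrix-valued fields column by column. Random fields are taken jointly measurable, and equalities between them hold almost everywhere.

\section{Preliminaries}\label{sec_pre}

\subsection{Iterated stochastic integrals}

It\^o integration in the last variable,
\[
(\delta g)(t_0,\dots,t_n):=\int_S^{t_n}g(t_0,\dots,t_n,r)\rd W(r),
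\]
is an isometry $\delta:\cH_{n+1}\to\cH_n$. Its power $\delta^n:\cH_n\to\cH$ is the $n$-fold iterated integral. By the martingale representation theorem, each $h\in\cH_n$ can be written as $h=\bE[h]+\delta\cM h$ with a unique $\cM h\in\cH_{n+1}$. Since It\^o integrals have mean zero, $\langle\delta g,h\rangle=\langle g,\cM h\rangle$. Consequently,
\begin{equation}\label{eq_deltaadj}
(\delta^n)^*=\cM^n:\cH\to\cH_n.
\end{equation}
The operator $\cM^n$ is the $n$-th martingale representation operator of \cite{Ham}.

\subsection{Volterra kernels and the resolvent}

\begin{defi}\label{defi_kernel}
\begin{itemize}
\item[(i)] A \emph{$\ast$-kernel} is a field $J\in L^2(\Omega\times\Delta_2;\bR^{d\times d})$ such that $J(t,s)$ is $\cF^s_t$-measurable. Its sections are the adapted processes $J_s(t):=J(t,s)\ind_{\{t>s\}}$. For $\xi\in\cH$, set
\[
(J\ast\xi)(t):=\int_S^tJ(t,s)\xi(s)\rd s.
\]
\item[(ii)] A \emph{$\star$-kernel} is a process $K=\sum_{n\geq0}\delta^nk_n$, where the $k_n:\Delta_{n+1}\to\bR^{d\times d}$ are deterministic and measurable, and
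\[
\sum_{n\geq0}[k_n]<\infty,\qquad[k_n]:=\operatorname*{ess\,sup}_{t\in(S,T)}\Bigl(\int_{\Delta_n(t,T)}|k_n(s,t)|_\op^2\rd s\Bigr)^{1/2}.
\]
Here $|\cdot|_\op$ is the operator norm of a matrix. For $\xi\in\cH$, set
\[
K\star\xi:=\sum_{n\geq0}\delta^n(k_n\triangleright\xi),\qquad(k_n\triangleright\xi)(t_0,\dots,t_n):=k_n(t_0,\dots,t_n)\xi(t_n).
\]
\end{itemize}
\end{defi}

\begin{lemm}\label{lemm_bdd}
The maps $\xi\mapsto J\ast\xi$ and $\xi\mapsto K\star\xi$ are bounded operators on $\cH$. The series defining the latter converges in operator norm.
\end{lemm}

\begin{proof}
The section $J_s$ is independent of $\xi(s)$. The Minkowski and Cauchy--Schwarz inequalities therefore give
\[
\|J\ast\xi\|\leq\int_S^T\|J_s\|\,\bE[|\xi(s)|^2]^{1/2}\rd s\leq\|J\|\,\|\xi\|.
\]
Integrating first in $t_0,\dots,t_{n-1}$, we get $\|\delta^n(k_n\triangleright\xi)\|=\|k_n\triangleright\xi\|\leq[k_n]\,\|\xi\|$.
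\end{proof}

In particular, the series $K=K\star I_d$ converges. Its terms are orthogonal, so $K$ determines the $k_n$. The function $k_0=\bE[K]$ is bounded.

From now on, $J,Q$ are $\ast$-kernels and $K,R$ are $\star$-kernels. We write
\[
A\xi:=J\ast\xi+K\star\xi,\qquad B\xi:=Q\ast\xi+R\star\xi,\qquad k_0=\bE[K],\qquad r_0:=\bE[R].
\]

\begin{defi}
The pair $(Q,R)$ is a \emph{$(\ast,\star)$-resolvent} of $(J,K)$ if
\begin{equation}\label{eq_res}
AQ_s=Q_s-J_s=BJ_s\quad\text{for a.e.\ }s,\qquad AR=R-K=BK.
\end{equation}
\end{defi}

\begin{rem}\label{rem_same}
These definitions agree with those of \cite{Ham}, except that our class of $\ast$-kernels is larger. There, for $\xi=\sum_m\delta^mf_m$ with deterministic $f_m$, the product $K\star\xi$ is defined to have the $\ell$-th chaos coefficient $\sum_{n+m=\ell}k_n\triangleright f_m$, where
\[
(k_n\triangleright f_m)(t_0,\dots,t_{n+m}):=k_n(t_0,\dots,t_n)f_m(t_n,\dots,t_{n+m}).
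\]
Since $k_n$ does not involve the last $m$ variables, $\delta^n(k_n\triangleright\delta^mf_m)=\delta^{n+m}(k_n\triangleright f_m)$. By Lemma~\ref{lemm_bdd}, our product has the same coefficients. Products with a two-parameter right factor are taken in \cite{Ham} section by section, that is, $(J\ast Q)_s=J\ast Q_s$ and $(K\star Q)_s=K\star Q_s$. Hence \eqref{eq_res} is precisely the system in \cite[Definition 3.18]{Ham}.
\end{rem}

\section{Stochastic Volterra integral equations}\label{sec_SVIE}

This section deals with the generalized SVIE $X=\varphi+AX$, which reads
\begin{equation}\label{eq_SVIE}
\begin{split}
X(t)={}&\varphi(t)+k_0(t)X(t)+\int_S^tJ(t,s)X(s)\rd s\\
&+\sum_{n\geq1}\int_S^t\int_S^{t_1}\!\cdots\int_S^{t_{n-1}}k_n(t,t_1,\dots,t_n)X(t_n)\rd W(t_n)\cdots\rd W(t_1).
\end{split}
\end{equation}

\subsection{Step responses}

For $u\in[S,T]$, let $e_u:=\ind_{(u,T)}I_d$. We call a bounded operator $L$ on $\cH$ \emph{causal} if, for every $u$ and every $\xi\in\cH$ vanishing on $(S,u)$, the process $L\xi$ vanishes on $(S,u)$ and
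\[
L(\ind_G\xi)=\ind_GL\xi\quad\text{for all }G\in\cF^S_u.
\]
The operators $A$ and $B$ are causal. Indeed, for such $\xi$ every integral in Definition~\ref{defi_kernel} starts at $u$, and $\ind_G$ can be taken outside it. Linear combinations and compositions of causal operators are clearly causal.

\begin{lemm}\label{lemm_step}
If $L$ is causal and $Le_u=0$ for all $u$, then $L=0$.
\end{lemm}

\begin{proof}
For $x\in\bR^d$ and $G\in\cF^S_u$, we have $L(\ind_Ge_ux)=\ind_G(Le_u)x=0$. Taking differences, we see that $L$ annihilates the elementary processes $\ind_G\ind_{(u,v]}x$. These span a dense subspace of $\cH$.
\end{proof}

Define an operator $P_u$ on each $\cH_n$ by
\[
(P_ug)(t_0,\dots,t_n):=\ind_{\{t_n>u\}}\,\bE[g(t_0,\dots,t_n)\,|\,\cF^u_T].
\]
The increments after $t_n$ are independent of $\cF^S_{t_n}$, so conditioning on $\cF^u_{t_n}$ gives the same result. Thus $P_u$ maps $\cH_n$ into itself, and it is an orthogonal projection. The next lemma is the key step.

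\begin{lemm}\label{lemm_comm}
Let $\xi\in\cH$ and $u\in[S,T]$.
\begin{itemize}
\item[(i)] $P_u(K\star\xi)=K\star P_u\xi$.
\item[(ii)] If $J(t,s)\bE[\xi(s)]=0$, then $P_u(J\ast\xi)=J\ast P_u\xi$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Since $k_n$ is deterministic, $P_u(k_n\triangleright\xi)=k_n\triangleright P_u\xi$. It remains to show that $P_u\delta=\delta P_u$. With the outer variables fixed, this is the identity
\begin{equation}\label{eq_cond}
\bE\Bigl[\int_S^tg(r)\rd W(r)\,\Big|\,\cF^u_T\Bigr]=\int_u^t\bE[g(r)\,|\,\cF^u_T]\rd W(r),\qquad g\in\cH,\ t>u.
\end{equation}
By linearity and continuity, we may take $g=\gamma\ind_{(a,b]}$, where $\gamma$ is bounded and $\cF^S_a$-measurable, $b\leq t$, and either $b\leq u$ or $a\geq u$. If $b\leq u$, then $\gamma(W(b)-W(a))$ is centered and independent of $\cF^u_T$, so both sides vanish. If $a\geq u$, both sides equal $\bE[\gamma\,|\,\cF^u_T](W(b)-W(a))$.

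(ii) For $s>u$, the matrix $J(t,s)$ is $\cF^u_T$-measurable, so
\[
\bE[J(t,s)\xi(s)\,|\,\cF^u_T]=J(t,s)(P_u\xi)(s).
\]
For $s\leq u$ the same equality holds with both sides zero, because $\cF^u_T\subset\cF^s_T$ and
\[
\bE[J(t,s)\xi(s)\,|\,\cF^s_T]=J(t,s)\bE[\xi(s)]=0.
\]
Integration over $s\in(S,t)$ gives the assertion.
\end{proof}

Since $e_u=P_uI_d$, part (i) yields $K\star e_u=P_uK$, and likewise $R\star e_u=P_uR$. Therefore
\begin{equation}\label{eq_step}
Ae_u=\int_u^TJ_s\rd s+P_uK,\qquad Be_u=\int_u^TQ_s\rd s+P_uR.
\end{equation}
Column by column, these are Bochner integrals in $\cH$, so bounded operators pass under the integral sign.

\subsection{The variation of constants formula for generalized SVIEs}

\begin{theo}\label{theo_forward}
Let $(Q,R)$ be a $(\ast,\star)$-resolvent of $(J,K)$. Suppose that $k_0=0$ or, more generally, that
\begin{equation}\label{eq_C}
J(t,s)r_0(s)=0\quad\text{and}\quad Q(t,s)k_0(s)=0.
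\end{equation}
Then $I-A$ is invertible with inverse $I+B$. In other words, for every $\varphi\in\cH$, equation \eqref{eq_SVIE} has exactly one solution in $\cH$, namely
\[
X=\varphi+Q\ast\varphi+R\star\varphi.
\]
\end{theo}

\begin{proof}
Taking expectations in $R=K+Q\ast K+R\star K$ gives $r_0=k_0+\bE[Q]\ast k_0+r_0k_0$. So $k_0=0$ implies $r_0=0$, and hence \eqref{eq_C}.

Assume \eqref{eq_C}. Lemma~\ref{lemm_comm} gives $AP_uR=P_uAR$. By \eqref{eq_step} and \eqref{eq_res},
\[
ABe_u=\int_u^TAQ_s\rd s+P_uAR=\int_u^T(Q_s-J_s)\rd s+P_u(R-K)=(B-A)e_u.
\]
The same lemma, applied to $(Q,R)$, gives $BP_uK=P_uBK$, and so
\[
BAe_u=\int_u^TBJ_s\rd s+P_uBK=\int_u^T(Q_s-J_s)\rd s+P_u(R-K)=(B-A)e_u.
\]
By Lemma~\ref{lemm_step}, $AB=B-A=BA$. That is, $(I-A)(I+B)=I=(I+B)(I-A)$.
\end{proof}

\section{Backward stochastic Volterra integral equations}\label{sec_BSVIE}

For $\psi\in\cH$, define the backward products by
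\[
(J^\top\bast\psi)(t):=\bE_t\Bigl[\int_t^TJ(s,t)^\top\psi(s)\rd s\Bigr],\qquad
(K^\top\bstar\psi)(t):=\sum_{n\geq0}\int_{\Delta_n(t,T)}k_n(s,t)^\top(\cM^n\psi)(s,t)\rd s.
\]
The generalized BSVIE is
\begin{equation}\label{eq_BSVIE}
Y=\psi+J^\top\bast Y+K^\top\bstar Y.
\end{equation}
An adapted M-solution of \eqref{eq_BSVIE0} satisfies $Z=\cM Y$ on $\Delta_2$ by definition. Applying $\bE_t$ to \eqref{eq_BSVIE0} thus gives \eqref{eq_BSVIE} with $J=j$, $K=\delta k$ and $\psi(t)=\bE_t[\tilde\psi(t)]$.

\subsection{Backward products as adjoints}

\begin{lemm}\label{lemm_adj}
The maps $\psi\mapsto J^\top\bast\psi$ and $\psi\mapsto K^\top\bstar\psi$ are the adjoints in $\cH$ of $\xi\mapsto J\ast\xi$ and $\xi\mapsto K\star\xi$, respectively. In particular, they are well defined and bounded.
\end{lemm}

\begin{proof}
The field $|J(s,t)||\psi(s)|$ is integrable on $\Omega\times\Delta_2$. For bounded $\xi\in\cH$, Fubini's theorem and conditioning give
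\[
\langle J\ast\xi,\psi\rangle=\bE\int_S^T\xi(t)^\top\int_t^TJ(s,t)^\top\psi(s)\rd s\rd t=\bE\int_S^T\xi(t)^\top(J^\top\bast\psi)(t)\rd t.
\]
An integrable adapted process is determined by its pairings with bounded adapted processes. This proves the first claim.

Again by Fubini's theorem, the adjoint of $\xi\mapsto k_n\triangleright\xi$ sends $g\in\cH_n$ to the adapted process $t\mapsto\int_{\Delta_n(t,T)}k_n(s,t)^\top g(s,t)\rd s$. Compose this with \eqref{eq_deltaadj} and sum over $n$. The series converges in operator norm by Lemma~\ref{lemm_bdd}, and the second claim follows.
\end{proof}

\begin{rem}
The product $\bast$ is defined exactly as in \cite{Ham}. For $\bstar$, let $\psi=\sum_\ell\delta^\ell g_\ell$ with deterministic $g_\ell$. Lemma~\ref{lemm_adj} and Remark~\ref{rem_same} give $\langle\delta^mf,K^\top\bstar\psi\rangle=\sum_n\langle k_n\triangleright f,g_{n+m}\rangle$ for every deterministic $f\in\cH_m$. So the $m$-th chaos coefficient of $K^\top\bstar\psi$ is
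\[
\sum_{n\geq0}\int_{\Delta_n(t_0,T)}k_n(s,t_0)^\top g_{n+m}(s,t_0,\dots,t_m)\rd s,
\]
which is the formula used as the definition in \cite[Definition 4.3]{Ham}.
\end{rem}

\subsection{The variation of constants formula for generalized BSVIEs}

\begin{theo}\label{theo_backward}
Under the assumptions of Theorem~\ref{theo_forward}, for every $\psi\in\cH$, equation \eqref{eq_BSVIE} has exactly one solution in $\cH$, namely
\[
Y=\psi+Q^\top\bast\psi+R^\top\bstar\psi.
\]
Moreover, if $X$ solves \eqref{eq_SVIE}, then $\langle X,\psi\rangle=\langle\varphi,Y\rangle$.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm_adj}, the equation is $(I-A^*)Y=\psi$ and the asserted solution is $(I+B^*)\psi$. Taking adjoints in Theorem~\ref{theo_forward} gives $(I-A^*)^{-1}=I+B^*$. Finally,
\[
\langle X,\psi\rangle=\langle X,(I-A^*)Y\rangle=\langle(I-A)X,Y\rangle=\langle\varphi,Y\rangle.\qedhere
\]
\end{proof}

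The last line uses only the two equations. Thus the duality principle \cite[Theorem 4.15]{Ham} holds for any solutions $X$ and $Y$, even without \eqref{eq_C}.

\section{Kernels with nonzero mean}\label{sec_mean}

Theorems 3.22 and 4.12 of \cite{Ham} are stated without condition \eqref{eq_C}. The proof of the former uses the identity $J\ast(K\star\xi)=(J\ast K)\star\xi$ of \cite[Proposition 3.11]{Ham}, which can fail if $k_0\neq0$. For $d=1$ and $J=K=1$, it would say that $\int_S^t\xi(s)\rd s=(t-S)\xi(t)$. The following example shows that the conclusion can fail too.

\begin{exam}\label{exam_counter}
Let $S=0$, $d=2$, and
\[
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad M=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad J=Q=N,\qquad K=\tfrac12M,\qquad R(t)=M+tN.
\]
These kernels are bounded and deterministic, so they belong to the classes of \cite{Ham}. From $N^2=MN=0$, $NM=N$ and $M^2=M$, we get
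\[
AQ_s=BJ_s=0,\qquad(AR)(t)=(BK)(t)=\tfrac12M+tN.
\]
Hence \eqref{eq_res} holds. For $\varphi(t)=(0,t)^\top$, equation \eqref{eq_SVIE} is the system
\[
X_1(t)=\int_0^tX_2(s)\rd s,\qquad X_2(t)=t+\tfrac12X_2(t),
\]
whose solution is $(t^2,2t)^\top$. However, $(\varphi+Q\ast\varphi+R\star\varphi)(t)=(\frac32t^2,2t)^\top$.
\end{exam}

The step responses show how the resolvent equations should be changed.

\begin{theo}\label{theo_general}
For any $\ast$-kernels $J,Q$ and $\star$-kernels $K,R$, the following are equivalent.
\begin{itemize}
\item[(a)] For every $\varphi\in\cH$, the unique solution of \eqref{eq_SVIE} in $\cH$ is $\varphi+Q\ast\varphi+R\star\varphi$.
\item[(b)] For every $\psi\in\cH$, the unique solution of \eqref{eq_BSVIE} in $\cH$ is $\psi+Q^\top\bast\psi+R^\top\bstar\psi$.
\item[(c)] The corrected resolvent equations hold:
\begin{equation}\label{eq_res2}
\begin{gathered}
AQ_s+J_sr_0(s)=Q_s-J_s=BJ_s+Q_sk_0(s)\quad\text{for a.e.\ }s,\\
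AR-J\ast r_0=R-K=BK-Q\ast k_0.
\end{gathered}
\end{equation}
\end{itemize}
In particular, if $(Q,R)$ is a $(\ast,\star)$-resolvent of $(J,K)$, then each of (a) and (b) is equivalent to \eqref{eq_C}.
\end{theo}

\begin{proof}
Statement (a) means that $AB=B-A=BA$, and (b) is its adjoint. Split $R=(R-r_0)+r_0$ and apply Lemma~\ref{lemm_comm}\,(ii) to the centered part. This gives
\[
J\ast P_uR=P_u\bigl(J\ast(R-r_0)\bigr)+\int_u^TJ_sr_0(s)\rd s.
\]
By Lemma~\ref{lemm_comm}\,(i) and \eqref{eq_step}, it follows that
\[
(AB-B+A)e_u=\int_u^T\Xi_s\rd s+P_u\eta,
\]
where
\[
\Xi_s:=AQ_s+J_sr_0(s)-Q_s+J_s,\qquad\eta:=AR-J\ast r_0-R+K.
\]
If $\Xi=0$ and $\eta=0$, then $AB=B-A$ by Lemma~\ref{lemm_step}.

Conversely, suppose that $AB=B-A$, so that $P_u\eta=-\int_u^T\Xi_s\rd s$ for all $u$. We use the usual quadratic variation argument. The projections $P_u$ decrease from $P_S=I$ to $P_T=0$, so $u\mapsto P_u\eta$ has orthogonal increments. For any partition $(u_i)$ of $[u,T]$ with mesh $h$,
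\[
\|P_u\eta\|^2=\sum_i\Bigl\|\int_{u_i}^{u_{i+1}}\Xi_s\rd s\Bigr\|^2\leq h\int_S^T\|\Xi_s\|^2\rd s.
\]
The last integral is finite, since $A$ and $r_0$ are bounded. Letting $h\to0$ gives $P_u\eta=0$ for all $u$. Hence $\eta=0$, and $\Xi_s=0$ for a.e.\ $s$.

Thus $AB=B-A$ is equivalent to the two left-hand equalities in \eqref{eq_res2}. The same computation for $BAe_u$, with $K=(K-k_0)+k_0$, shows that $BA=B-A$ is equivalent to the two right-hand equalities. Finally, if \eqref{eq_res} holds, the first line of \eqref{eq_res2} is equivalent to \eqref{eq_C}, and \eqref{eq_C} implies the second line.
\end{proof}

\end{document}
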